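\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CA}{{\CC_A}}
\newcommand{\CAo}{{\CC_A^0}}
\newcommand{\CBo}{{\CC_B^0}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\oa}{\otimes_A}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
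\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{enumeri}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\title{Schur--Weyl Duality for Fusion Actions from Orthogonality Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a condensable algebra and $\CC$ the ambient modular tensor category. Dong, Ng, Ren and Xu proved a Schur--Weyl duality for the action of the fusion category $\CA$ on the multiplicity spaces of $A$. We give a short proof of their theorem, modeled on the orthogonality relations for finite groups. It produces explicit elements of the fusion algebra which act as matrix units. It uses no Frobenius--Schur indicators, no formal codegrees and no theorem on Drinfeld centers. The same method gives the Galois correspondence for fusion actions, without assuming pseudounitarity.
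\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the Schur--Weyl duality for fusion actions, a categorical counterpart of a basic theorem of orbifold theory.

If a finite group $G$ acts faithfully on a simple vertex operator algebra $A$, the multiplicity spaces of the irreducible $A^G$-modules in $A$ are exactly the irreducible $G$-modules \cite{DLM}, and the subgroups of $G$ classify the subalgebras between $A^G$ and $A$ \cite{DM, HMT}. Dong, Ng, Ren and Xu \cite{DNRX} showed that both facts have analogues for any condensable algebra, with a fusion category in the role of $G$.

To state their results, fix a modular tensor category (MTC) $\CC$ and a condensable algebra $A \in \CC$. Write $\CA$ for the category of right $A$-modules, $d_A$ for its dimension function, and $\CAo$ for the subcategory of local modules. The complex fusion algebra $K(\CA)$ contains the idempotent
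$$
e_\one=\frac{1}{\dim(\CAo)}\sum_{Y\in\irr(\CAo)}d_A(Y)\,Y .
$$
The \emph{fusion action}, recalled in Definition \ref{d:action}, makes each space $W_x=\CC(x,A)$ a $K(\CA)$-module. It is given by composition with an algebra homomorphism $\rho:K(\CA)\to\CC(A,A)$. The main theorem of \cite{DNRX} is the following.

\begin{thmI}
For every MTC $\CC$ and every condensable algebra $A\in \CC$:
\begin{enumeri}
\item The annihilator of $W_A$, that is, $\ker\rho$, equals $(1-e_\one)K(\CA)$.
\item Each nonzero $W_x$ with $x\in\irr(\CC)$ is an irreducible $K(\CA)$-module.
\item These irreducible modules are pairwise nonisomorphic.
\item $\rho$ restricts to an algebra isomorphism $e_\one K(\CA)\to\CC(A,A)$.
\end{enumeri}
\end{thmI}

The proof in \cite{DNRX} rests on four substantial results:
the equivalence $Z(\CA)\simeq\CC\boxtimes(\CAo)^{\mathrm{rev}}$ \cite{DMNO},
the surjectivity of $K(Z(\CA))$ onto the center of $K(\CA)$ \cite{ENO},
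Ostrik's theorem on formal codegrees \cite{O15},
and the $\mathrm{SL}_2(\mathbb{Z})$-equivariance of generalized Frobenius--Schur indicators \cite{NS10}.
One can instead combine the first of these with the description of the irreducible modules over a fusion algebra in terms of the Drinfeld center; see \cite[Thm.~2.13]{O15}, \cite[Thm.~3.2]{ENO21}, \cite{Shi}, or the tube algebra approach of \cite{PSV}. That description, however, is itself the case of Theorem I in which $A$ is Lagrangian.

Our proof needs none of these results. For a finite group, Schur's orthogonality relations follow from two facts: a product of matrix coefficients is a matrix coefficient of the tensor product, and averaging over the group projects onto the invariants. A simple object $Y\in\CA$ need not act diagonally on tensor products. The point of this paper is that the first fact nevertheless survives, because every endomorphism of $Y$ is a scalar (Lemma \ref{l:product}). The second fact holds because no other row of the $S$-matrix is proportional to the row of $\one$ (Lemma \ref{l:average}). Together they give explicit matrix units, so $\rho$ is surjective. The first fact also determines the trace of $\rho(Y)$, and hence the kernel of $\rho$. The proof of Theorem I is complete at the end of Section \ref{s:SW}.

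We then derive the second theorem of \cite{DNRX}. For a fusion subcategory $\BB\subseteq\CA$, let $A^\BB$ be the subobject of $\BB$-invariants of $A$. For a subalgebra $B$ of $A$, let $(\CBo)_A\subseteq\CA$ consist of the $A$-modules which are local over $B$.

\begin{thmII}
For $\CC$ and $A$ as in Theorem~I, the maps $\BB\mapsto A^\BB$ and $B\mapsto(\CBo)_A$ are mutually inverse order-reversing bijections between the fusion subcategories $\CAo\subseteq\BB\subseteq\CA$ and the condensable subalgebras of $A$. They satisfy
$$
\dim(\BB)=\frac{\dim(\CC)}{d(A)\,d(A^\BB)},\qquad A^{\CAo}=A,\qquad A^{\CA}=\one .
$$
\end{thmII}

This is proved in \cite{DNRX} for pseudounitary $\CC$, and the same authors removed that hypothesis in \cite{DNRX2}. The correspondence was first obtained through relative centers in \cite[Thm.~4.10, Rem.~4.12]{DMNO}, and Shimizu and Yadav \cite{SY} have extended that approach to braided finite tensor categories. The theorem on vertex operator algebras in \cite[Thm.~III]{DNRX} is the specialization of Theorems I and II to the module category of a rational subalgebra.

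Several of our ingredients have precedents. Matrix units for fusion algebras of braided subfactors were constructed by B\"ockenhauer, Evans and Kawahigashi in the double triangle algebra, and they identified the dimensions of the irreducible modules of the chiral fusion algebra with branching coefficients \cite{BEK1, BEK2}. The operators $\rho(Y)$ occur in the work of Kirillov \cite{K02} and Riesen \cite{Rie}, and hypergroup actions on conformal nets in that of Bischoff \cite{Bi}. Lemma \ref{l:product} is related to the observation of Bischoff and Davydov \cite{BD} that an automorphism of $A$ defines a character of the convolution algebra $\CC(A,A)$. Lemmas \ref{l:average} and \ref{l:slide} are forms of the familiar killing and sliding properties of the Kirby color. Corollary \ref{c:trace} is deduced in \cite{DNRX} from \cite[Lem.~4.3]{KO}. All of these statements are proved below.

\section{Basic notions on fusion categories and condensable algebras}\label{s:basic}

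This section fixes notation and lists the standard facts that we use. General references are \cite{EGNO} and \cite{KO}.

\subsection{Conventions}
Let $\DD$ be a spherical fusion category over $\BC$, with trace $\tr$ and dimension function $d$. We suppress the associativity, unit and pivotal isomorphisms, and write $Y$ for $\id_Y$ inside tensor products. The duality morphisms are
$$
\coev_Y:\one\to Y\ot Y^*,\quad \ev_Y:Y^*\ot Y\to\one,\quad \coev'_Y=\coev_{Y^*},\quad \ev'_Y=\ev_{Y^*}.
$$
The partial trace of $F:X\ot Y\to X'\ot Y$ is
$$
\ptr_Y(F)=(X'\ot\ev'_Y)(F\ot Y^*)(X\ot\coev_Y):X\to X' .
$$
A simple object has $d(Y)=d(Y^*)\neq0$ \cite[Prop.~4.8.4]{EGNO}, so the pairings $(f,g)\mapsto\tr(fg)$ are nondegenerate. Every fusion subcategory $\BB$ has $\dim(\BB)=\sum_{Y\in\irr(\BB)}d(Y)^2\ne0$ \cite[Thm.~2.3]{ENO}. In $K(\DD)=K_0(\DD)\ot_{\mathbb Z}\BC$ put
$$
e_\BB=\frac1{\dim(\BB)}\sum_{Z\in\irr(\BB)}d(Z)\,Z .
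$$
For $Y,U\in\irr(\BB)$ we have $\sum_{Z}d(Z)\dim\DD(Y\ot Z,U)=d(Y^*\ot U)=d(Y)d(U)$. Hence
\begin{equation}\label{eq:regular}
Ye_\BB=d(Y)e_\BB\quad\text{for }Y\in\BB,
\end{equation}
and $e_\BB$ is an idempotent. Let $\tau(a)$ be the coefficient of $\one$ in $a\in K(\DD)$. The coefficient of a simple object $Y$ in $a$ is then $\tau(aY^*)=\tau(Y^*a)$. In particular, for $Y\in\irr(\DD)$,
\begin{equation}\label{eq:tau}
\tau(e_\BB Y)=\tau(Ye_\BB)=\begin{cases} d(Y)/\dim(\BB)&\text{if }Y\in\BB,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

From now on $\CC$ is an MTC with braiding $R$ and twist $\theta$. Thus the matrix $S_{x,y}=\tr(R_{y,x^*}R_{x^*,y})$, indexed by $\irr(\CC)$, is invertible. For $x\in\CC$ we write $P_x\in\CC(x,x)$ for the projection onto the $\one$-isotypic component. It is natural in $x$.

\subsection{Condensable algebras and their modules}
An algebra $(A,m,u)$ in $\CC$ is \emph{condensable} if $mR_{A,A}=m$, $\CC(\one,A)=\BC u$, $\theta_A=\id_A$, $d(A)\ne0$, and the pairing $\e m$ is nondegenerate, where $\e:A\to\one$ is determined by $\e u=1$. Let $c=c_A:\one\to A\ot A$ be the inverse copairing, scaled so that
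\begin{equation}\label{eq:zigzag}
(A\ot\e m)(c\ot A)=(\e m\ot A)(A\ot c)=d(A)^{-1}\id_A .
\end{equation}
As for any Frobenius algebra,
\begin{equation}\label{eq:frob}
\Delta:=(A\ot m)(c\ot A)=(m\ot A)(A\ot c)
\end{equation}
is a bimodule map $A\to A\ot A$. Take $A^*=A$, $\ev_A=\e m$ and $\coev_A=d(A)c$ in the ribbon formula $\tr(h)=\ev_AR_{A,A^*}(\theta_Ah\ot A^*)\coev_A$. This gives
\begin{equation}\label{eq:trA}
\e m(h\ot A)c=\tr(h)/d(A)\quad\text{for }h\in\CC(A,A).
\end{equation}
The case $h=\id_A$ shows that $mc=u$.

A right $A$-module $(Y,\mu_Y)$ has two left actions, $\mu_Y^+=\mu_YR_{Y,A}^{-1}$ and $\mu_Y^-=\mu_YR_{A,Y}$. It is \emph{local} if they agree. The product $\oa$ is formed using $\mu^+$. We need only the following structure, all of which already enters the statement of Theorem I or the definition of the fusion action (see \cite[Sec.~1, Thm.~3.3]{KO} and \cite[Sec.~8.8]{EGNO}).

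\begin{enumerate}[label=(\alph*)]
\item $\CA$ is a spherical fusion category with unit $A$ and dimensions $d_A(Y)=d(Y)/d(A)$. The local modules form a fusion subcategory $\CAo$. We write $\tr_A$ for the trace of $\CA$. Note that $e_\one=e_{\CAo}$.
\item The functor $\al(x)=x\ot A$ is left adjoint to the forgetful functor $\CA\to\CC$. The natural identification $\al(x)\oa Y=x\ot Y$ makes $\al$ a pivotal tensor functor, so it preserves dimensions and partial traces.
\item The maps $R_{x,Y}$ induce isomorphisms of $A$-modules
$$
\sigma_{x,Y}:\al(x)\oa Y=x\ot Y\longrightarrow Y\ot x\cong Y\oa\al(x),
$$
natural in $x\in\CC$ and in $Y\in\CA$. They satisfy $\sigma_{x,\al(y)}=\al(R_{x,y})$ and
\begin{align*}
\sigma_{y\ot x,Y}&=(\sigma_{y,Y}\oa\al(x))(\al(y)\oa\sigma_{x,Y}),\\
\sigma_{x,Y\oa Z}&=(Y\oa\sigma_{x,Z})(\sigma_{x,Y}\oa Z).
\end{align*}
In particular $\sigma_{\one,Y}$ and $\sigma_{x,A}$ are identities.
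\end{enumerate}

Put $V_x=\CA(\al(x),A)$ and $V'_x=\CA(A,\al(x))$. By semisimplicity, composition $\langle f,v\rangle=fv\in\BC$ is a perfect pairing between $V_x$ and $V_x'$. The adjunction in (b) is the isomorphism
$$
\psi:W_x\to V_x,\qquad \psi(g)=m(g\ot A).
$$
By functoriality and the associativity of $m$,
\begin{equation}\label{eq:psi}
\psi(gh)=\psi(g)\al(h),\qquad \psi(g_1)\oa\psi(g_2)=\psi\big(m(g_1\ot g_2)\big).
\end{equation}

\section{Fusion actions and their matrix coefficients}\label{s:action}

In this section we recall the fusion action and compute with its matrix coefficients $\langle Y\cdot f,v\rangle$.

\subsection{The action on multiplicity spaces}

\begin{defn}[{\cite[Sec.~3]{DNRX}}]\label{d:action}
For $f\in V_x$ and $Y\in\CA$ put
$$
f^Y=(Y\oa f)\,\sigma_{x,Y}:\al(x)\oa Y\to Y,\qquad Y\cdot f=\ptr_Y(f^Y)\in V_x .
$$
The action on $W_x$ is defined by $\psi(Y\cdot g)=Y\cdot\psi(g)$, and $\rho(Y)=Y\cdot\id_A$.
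\end{defn}

For $g\in W_x$, the identification $\al(x)\oa Y=x\ot Y$ gives
\begin{equation}\label{eq:pm}
\psi(g)^Y=\mu_Y(Y\ot g)R_{x,Y}=\mu^-_Y(g\ot Y),\qquad \psi(g)\oa Y=\mu_Y^+(g\ot Y).
\end{equation}
Let $q:Y\ot Y^*\to Y\oa Y^*$ be the quotient map. The coevaluation of $Y$ in $\CA$, composed with $u$, is $q$ composed with the coevaluation in $\CC$. So $Y\cdot g$ is the composite
$$
x\xrightarrow{x\ot\coev_Y}x\ot Y\ot Y^*\xrightarrow{\mu_Y(Y\ot g)R_{x,Y}\ot Y^*}Y\ot Y^*\xrightarrow{\;q\;}Y\oa Y^*\xrightarrow{\ev'_Y}A,
$$
which is the formula for the action on $W_x$ given in \cite{DNRX}.

By (c), the morphism $f^Y$ is natural in $Y$, and for $h\in\CC(z,x)$ and $g\in V_y$,
\begin{align}
(f\al(h))^Y&=f^Y(\al(h)\oa Y),\label{eq:nat}\\
(g\oa f)^Y&=g^Y(\al(y)\oa f^Y),\label{eq:hex1}\\
f^{Y\oa Z}&=(Y\oa f^Z)(\sigma_{x,Y}\oa Z).\label{eq:hex2}
\end{align}
Naturality in $Y$ shows that $Y\cdot f$ depends additively on the class of $Y$. By \eqref{eq:hex2},
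\begin{equation}\label{eq:module}
\ptr_Z(f^{Y\oa Z})=(Z\cdot f)^Y,
\end{equation}
so $(Y\oa Z)\cdot f=Y\cdot(Z\cdot f)$. Thus $V_x\cong W_x$ is a $K(\CA)$-module. By \eqref{eq:nat} the action is natural in $x$, and therefore $a\cdot g=\rho(a)g$ for $a\in K(\CA)$ and $g\in W_x$. It follows that $\rho$ is an algebra homomorphism whose kernel is the annihilator of $W_A$.

\subsection{Products, averages and traces}

The first lemma is our substitute for the diagonal action of a group element on a tensor product.

\begin{lem}\label{l:product}
Let $Y\in\irr(\CA)$, $f\in V_x$ and $v\in V'_x$, and put $\lambda=\langle Y\cdot f,v\rangle/d_A(Y)$. Then for all $y\in\CC$ and $g\in V_y$,
$$
f^Y(v\oa Y)=\lambda\id_Y\qquad\text{and}\qquad (g\oa f)^Y(\al(y)\oa v\oa Y)=\lambda\, g^Y .
$$
\end{lem}

\begin{proof}
The endomorphism $f^Y(v\oa Y)$ of the simple object $Y$ is a scalar, and its trace in $\CA$ is $\langle Y\cdot f,v\rangle$. This is the first identity. The second follows from it by \eqref{eq:hex1}.
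\end{proof}

The next lemma is the only place where modularity is used.

\begin{lem}\label{l:average}
For all $x\in\CC$ and $f\in V_x$ we have $e_{\CA}\cdot f=f\al(P_x)$.
\end{lem}

\begin{proof}
Both sides are natural in $x$, so we may assume that $x$ is simple. If $x=\one$, then $Y\cdot f=d_A(Y)f$ for all $Y$, and both sides equal $f$.

Let $x\ne\one$ and $g=e_{\CA}\cdot f$. We must show that $g=0$. For $y\in\irr(\CC)$, naturality of $\sigma_{y,-}$ with respect to $g$ gives $\al(y)\oa g=(g\oa\al(y))\al(R_{y,x})$. Hence $g^{\al(y)}=(g\oa\al(y))\,\al(R_{y,x}R_{x,y})$. Taking the partial trace and using \eqref{eq:regular}, we get
$$
\frac{S_{x^*,y}}{d(x)}\,g=\al(y)\cdot g=d(y)\,g=S_{\one,y}\,g .
$$
The rows of $S$ indexed by $x^*$ and $\one$ are not proportional, so $g=0$.
\end{proof}

Lemma \ref{l:product} also forces certain matrix coefficients to vanish.

\begin{lem}\label{l:vanish}
Suppose that $f\in V_x$, $v\in V_x'$ and $n:x\ot x\to x$ satisfy
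$$
f\oa f=f\al(n),\qquad \al(n)(\al(x)\oa v)=vf .
$$
If $Y\in\irr(\CA)$ and $f^Y\neq f\oa Y$, then $\langle Y\cdot f,v\rangle=0$.
\end{lem}

\begin{proof}
With $\lambda$ as in Lemma \ref{l:product}, that lemma and \eqref{eq:nat} give
\[
\lambda f^Y=(f\al(n))^Y(\al(x)\oa v\oa Y)=f^Y(vf\oa Y)=\lambda\,(f\oa Y).\qedhere
\]
\end{proof}

\begin{cor}\label{c:trace}
Let $Y\in\irr(\CA)$. If $Y$ is local, then $\rho(Y)=d_A(Y)\id_A$. Otherwise $\tr\rho(Y)=0$.
\end{cor}

\begin{proof}
Consider $m=\psi(\id_A)\in V_A$. By \eqref{eq:pm}, $Y$ is local exactly when $m^Y=m\oa Y$. In that case the partial trace gives $Y\cdot m=d_A(Y)m$, which is the first claim.

If $Y$ is not local, apply Lemma \ref{l:vanish} with $x=A$, $f=n=m$ and $v=\Delta$. Its hypotheses read $m(A\ot m)=m(m\ot A)$ and $(m\ot A)(A\ot\Delta)=\Delta m$, and both hold. Since $\Delta u=c$, equation \eqref{eq:trA} yields
\[
0=\langle Y\cdot m,\Delta\rangle=\e m(\rho(Y)\ot A)c=\tr\rho(Y)/d(A).\qedhere
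\]
\end{proof}

\section{Schur--Weyl duality}\label{s:SW}

We now prove the orthogonality relations and deduce Theorem I. For $f\in V_{x^*}$ and $v\in V'_{x^*}$, define the transposes
$$
\bar f=(\al(x)\oa f)\,\al(\coev_x)\in V'_x,\qquad \bar v=\al(\ev'_x)\,(\al(x)\oa v)\in V_x .
$$
Since a tensor functor preserves duals, $f\mapsto\bar f$ and $v\mapsto\bar v$ are bijections.

\begin{prop}[Orthogonality relations]\label{p:orth}
Let $x,y\in\irr(\CC)$, $f\in V_{x^*}$ and $v\in V'_{x^*}$. Then for all $g\in V_y$,
$$
\frac{1}{\dim(\CA)}\sum_{Y\in\irr(\CA)}\langle Y\cdot f,v\rangle\;Y\cdot g=
\begin{cases} d(x)^{-1}\langle g,\bar f\rangle\,\bar v&\text{if }y=x,\\ 0&\text{if }y\ne x.\end{cases}
$$
\end{prop}

\begin{proof}
The partial trace of the second identity of Lemma \ref{l:product} is
$$
\langle Y\cdot f,v\rangle\;Y\cdot g=d_A(Y)\,\big(Y\cdot(g\oa f)\big)(\al(y)\oa v).
$$
Sum over $Y$ and apply Lemma \ref{l:average}. The left side of the proposition becomes
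$$
\big(e_{\CA}\cdot(g\oa f)\big)(\al(y)\oa v)=(g\oa f)\,\al(P_{y\ot x^*})\,(\al(y)\oa v).
$$
Finally, $P_{y\ot x^*}=0$ for $y\ne x$, and $P_{x\ot x^*}=d(x)^{-1}\coev_x\ev'_x$.
\end{proof}

\begin{proof}[Proof of Theorem I]
Let $x\in\irr(\CC)$. By Proposition \ref{p:orth}, every rank one operator on $W_x$ is the action of an element of $K(\CA)$ which annihilates $W_y$ for all simple $y\neq x$. Hence
$$
\rho:K(\CA)\longrightarrow\CC(A,A)=\prod_{x\in\irr(\CC)}\End_\BC(W_x)
$$
is surjective. This proves (ii) and (iii).

Put $N=d(A)\dim(\CAo)\ne0$. Comparing Corollary \ref{c:trace} with \eqref{eq:tau} on simple objects, we find
\begin{equation}\label{eq:plancherel}
\tr\rho(a)=N\,\tau(e_\one a)\quad\text{for all }a\in K(\CA).
\end{equation}
If $\rho(a)=0$, then $N\tau(e_\one aY^*)=\tr(\rho(a)\rho(Y^*))=0$ for every simple $Y$, so $e_\one a=0$. Conversely, $\rho(e_\one)=\id_A$ by Corollary \ref{c:trace}, so $e_\one a=0$ implies $\rho(a)=0$. This proves (i). Since $\rho$ is surjective and $K(\CA)=e_\one K(\CA)\oplus(1-e_\one)K(\CA)$, statement (iv) follows.
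\end{proof}

The argument also gives the inverse of $\rho$, in the shape of Fourier inversion on a finite group.

\begin{cor}\label{c:inverse}
The idempotent $e_\one$ is central in $K(\CA)$, and $N=\dim(\CA)=\dim(\CC)/d(A)$. The inverse of the isomorphism in Theorem~I\,\textup{(iv)} is
$$
h\longmapsto\frac1{\dim(\CA)}\sum_{Y\in\irr(\CA)}\tr\big(h\rho(Y^*)\big)\,Y .
$$
\end{cor}

\begin{proof}
For any $a$, the element $e_\one a(1-e_\one)$ lies in $e_\one K(\CA)\cap\ker\rho=0$. The anti-automorphism $Y\mapsto Y^*$ fixes $e_\one$, so also $(1-e_\one)ae_\one=0$ for all $a$. Thus $e_\one$ is central.

By Lemma \ref{l:average}, $\rho(e_{\CA})=P_A$, which has trace $1$. So \eqref{eq:plancherel} gives $N=\dim(\CA)$. By adjunction,
$$
\dim(\CC)=\sum_{x}d(x)\,d_A(\al(x))=\sum_{x,Y}d(x)\dim\CC(x,Y)\,d_A(Y)=\sum_Yd(Y)\,d_A(Y),
$$
where $x\in\irr(\CC)$ and $Y\in\irr(\CA)$. The last sum is $d(A)\dim(\CA)$. The inversion formula is \eqref{eq:plancherel} substituted into $e_\one a=\sum_Y\tau(e_\one aY^*)Y$.
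\end{proof}

\section{Galois correspondence from the duality}\label{s:galois}

This section proves Theorem II. For a fusion subcategory $\BB$ of $\CA$, the subobject $A^\BB$ is the image of the idempotent $\rho(e_\BB)$. By \eqref{eq:regular}, a morphism $g\in W_x$ factors through $A^\BB$ if and only if $Y\cdot g=d_A(Y)g$ for all $Y\in\BB$. So $\BB\mapsto A^\BB$ reverses inclusions.

A subobject $\iota:B\to A$ has at most one algebra structure for which $\iota$ is an algebra map, so we may compare subalgebras as subobjects. For a subalgebra $(B,\iota)$, equation \eqref{eq:pm} shows that
\begin{equation}\label{eq:Blocal}
Y\in(\CBo)_A\iff\psi(\iota)^Y=\psi(\iota)\oa Y .
\end{equation}
This condition holds for local $A$-modules. It passes to direct sums and summands by naturality, and to tensor products by \eqref{eq:hex2}. In a fusion category, closure under duals is then automatic \cite[Cor.~4.11.4]{EGNO}. So $(\CBo)_A$ is a fusion subcategory containing $\CAo$, and $B\mapsto(\CBo)_A$ reverses inclusions.

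We first prove the sliding property in the form that we need.

\begin{lem}\label{l:slide}
Let $\BB$ be a fusion subcategory of $\CA$, and let $f\in V_x$ satisfy $e_\BB\cdot f=f$. Then $f^Y=f\oa Y$ for all $Y\in\BB$.
\end{lem}

\begin{proof}
It suffices to show that $\tr_A(f^Yh)=\tr_A((f\oa Y)h)$ for every morphism $h:Y\to\al(x)\oa Y$ in $\CA$. Define $\tilde h:Y^*\to Y^*\oa\al(x)$ by $(\tilde h\oa Y)\coev'_Y=(Y^*\oa h)\coev'_Y$. For $Z,U\in\irr(\BB)$, consider the endomorphisms
$$
F_Z=f^{Y\oa Z}(h\oa Z)\ \text{ of }\ Y\oa Z,\qquad G_U=(Y^*\oa f^U)(\tilde h\oa U)\ \text{ of }\ Y^*\oa U .
$$
For $b:Y\oa Z\to U$, naturality gives $bF_Z=f^U(\al(x)\oa b)(h\oa Z)$. Therefore the isomorphism
$$
\CA(Y\oa Z,U)\to\CA(Z,Y^*\oa U),\qquad b\mapsto(Y^*\oa b)(\coev'_Y\oa Z),
$$
carries precomposition with $F_Z$ to postcomposition with $G_U$. Let $t_{Z,U}$ be the common trace of these two linear operators. Since $Y\oa Z$ and $Y^*\oa U$ lie in $\BB$, we have $\tr_AF_Z=\sum_Ud_A(U)t_{Z,U}$ and $\tr_AG_U=\sum_Zd_A(Z)t_{Z,U}$. Hence
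$$
\sum_{Z\in\irr(\BB)}d_A(Z)\tr_AF_Z=\sum_{U\in\irr(\BB)}d_A(U)\tr_AG_U .
$$
Now $\ptr_ZF_Z=(Z\cdot f)^Yh$ by \eqref{eq:module}, while $\ptr_UG_U=(Y^*\oa (U\cdot f))\tilde h$ is the dual of $((U\cdot f)\oa Y)h$. As $e_\BB\cdot f=f$, the two sums equal $\dim(\BB)\tr_A(f^Yh)$ and $\dim(\BB)\tr_A((f\oa Y)h)$ respectively.
\end{proof}

\begin{prop}\label{p:fixed}
Let $\CAo\subseteq\BB\subseteq\CA$ be a fusion subcategory and $(B,\iota)=A^\BB$. Then $B$ is a condensable subalgebra of $A$, $d(B)=\dim(\CA)/\dim(\BB)$, and $(\CBo)_A=\BB$.
\end{prop}

\begin{proof}
Write $E=\rho(e_\BB)=\iota\pi$ with $\pi\iota=\id_B$. Since $e_\one e_\BB=e_\BB$, equation \eqref{eq:plancherel} and Corollary \ref{c:inverse} give $d(B)=\tr E=\dim(\CA)/\dim(\BB)\ne0$.

Put $f=\psi(\iota)$. By Lemma \ref{l:slide}, $f^Y=f\oa Y$ for $Y\in\BB$. For such $Y$, equation \eqref{eq:hex1} gives $Y\cdot(m\oa f)=(Y\cdot m)\oa f$. Averaging over $\BB$ and using \eqref{eq:psi}, we obtain
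\begin{equation}\label{eq:expectation}
Em(A\ot\iota)=m(E\ot\iota).
\end{equation}
Thus $Em(\iota\ot\iota)=m(\iota\ot\iota)$. Also $Eu=u$, because $Y\cdot u=d_A(Y)u$. So $B$ is a subalgebra. It inherits commutativity, connectedness and trivial twist from $A$.

We check that the pairing $\e m(\iota\ot\iota)$ is nondegenerate. We have $\e E=\e$, since $\CC(A,\one)=\BC\e$ and $Eu=u$. If $k:z\to B$ satisfies $\e m(\iota\ot\iota k)=0$, then \eqref{eq:expectation} gives $\e m(A\ot\iota k)=\e m(\iota\pi\ot\iota k)=0$, so $k=0$. The pairing therefore induces a monomorphism $B\to B^*$. This is an isomorphism, as the two objects have the same length. Hence $B$ is condensable.

By \eqref{eq:Blocal}, $\BB\subseteq(\CBo)_A$. Conversely, let $Y\in(\CBo)_A$ be simple. The partial trace of \eqref{eq:Blocal} gives $\rho(Y)\iota=d_A(Y)\iota$. Since $e_\one$ is central, \eqref{eq:plancherel} yields
$$
N\tau(Ye_\BB)=\tr(\rho(Y)E)=d_A(Y)\,d(B)\ne0 .
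$$
So $Y\in\BB$ by \eqref{eq:tau}.
\end{proof}

\begin{prop}\label{p:injective}
A condensable subalgebra $(B,\iota)$ of $A$ is determined by the subcategory $(\CBo)_A$.
\end{prop}

\begin{proof}
Put $f=\psi(\iota)\in V_B$ and $v=(B\ot f)(c_B\ot A)\in V'_B$. Since $\iota$ is an algebra map, $f:B\ot A\to A$ is a left action of $B$; that is, $f\oa f=f\al(m_B)$. Together with $m_Bc_B=u_B$ this gives $\langle f,v\rangle=1$. Together with \eqref{eq:frob} for $B$ it gives
$$
(m_B\ot A)(B\ot v)=(B\ot f)(B\ot m_B\ot A)(c_B\ot B\ot A)=vf .
$$
So Lemma \ref{l:vanish} applies with $n=m_B$. Let $w=\al(\iota)v\in V'_A$. Using $f=m\al(\iota)$ and \eqref{eq:Blocal}, we find for $Y\in\irr(\CA)$ that
$$
\langle Y\cdot m,w\rangle=\langle Y\cdot f,v\rangle=\begin{cases}d_A(Y)&\text{if }Y\in(\CBo)_A,\\0&\text{otherwise.}\end{cases}
$$
By Theorem I, the elements $Y\cdot m=\psi(\rho(Y))$ span $V_A$. Hence $(\CBo)_A$ determines $w$.

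It remains to recover $B$ from $w$. We have $(A\ot\e)w=\iota p$, where $p=(B\ot\e)v:A\to B$. Since $\e\iota=\e_B$, equation \eqref{eq:zigzag} for $B$ gives $p\iota=d(B)^{-1}\id_B$. So $p$ is an epimorphism, and $(B,\iota)$ is the image of $(A\ot\e)w$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Both maps reverse inclusions. By Proposition \ref{p:fixed}, the map $B\mapsto(\CBo)_A$ is a left inverse of $\BB\mapsto A^\BB$, and by Proposition \ref{p:injective} it is injective. So the two maps are mutually inverse. The dimension formula follows from Proposition \ref{p:fixed} and Corollary \ref{c:inverse}. Finally, $\rho(e_\one)=\id_A$ and $\rho(e_{\CA})=P_A$ give $A^{\CAo}=A$ and $A^{\CA}=\one$.
\end{proof}

\end{document}
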